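\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[A commutator proof of the improved Cotlar inequality]
{A commutator proof of the improved Cotlar inequality,\\ and Hofmann's local $Tb$ problem in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Cotlar inequality of Martikainen, Mourgoglou and Tolsa for local $Tb$ theorems. Instead of estimating the interaction across the boundary of a cube, we cut off the test function inside the cube. The error is a commutator, which one application of H\"older's inequality controls. The method also enlarges the range of exponents in which no buffer is needed, from $\frac1p+\frac1q<1+\frac1{np}$ to $(n-1)(\frac1p+\frac1q)<n$. Together with a theorem of Hyt\"onen and Nazarov, this solves Hofmann's local $Tb$ problem in the plane for all exponents.
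\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Setting}
Let $0<n\le d$, and let $\mu$ be a Radon measure on $\R^d$ with $\mu(B(x,r))\le C_0r^n$ for all $x$ and $r$. Let $K$ be an $n$-dimensional Calder\'on--Zygmund kernel. That is, $|K(x,y)|\le C_K|x-y|^{-n}$ and, for some $\alpha\in(0,1]$,
\[
|K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|\le C_K\frac{|x-z|^\alpha}{|x-y|^{n+\alpha}}
\quad\text{if }|x-y|\ge2|x-z|.
\]
Put $T_\delta f(x)=\int_{|x-y|>\delta}K(x,y)f(y)\,d\mu(y)$, and define $T^*_\delta$ in the same way with the kernel $K(y,x)$.

Cubes are closed and axis-parallel, and $\ell(R)$ is the side length of $R$. We write
\[
\M_pf(x)=\sup_R\Big(\frac1{\mu(R)}\int_R|f|^p\,d\mu\Big)^{1/p},
\]
where $R$ runs over the cubes of positive measure centred at $x$. Fix $b=2\cdot10^d$ and $t=32b$. A cube $R$ is \emph{regular} if it has positive measure and is $(5,b)$-doubling with $t$-small boundary:
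\[
\mu(5R)\le b\mu(R),\qquad
\mu\{y\in5R:\dist(y,\partial R)\le\lambda\ell(R)\}\le t\lambda\mu(5R)\quad(\lambda>0).
\]
Throughout, $p,q\in(1,\infty)$ and
\[
\gamma=\frac1p+\frac1q .
\]
Except in Corollary \ref{cor} we assume $\gamma\ge1$, which is automatic when $p,q\le2$.

\begin{theorem}\label{main}
Let $Q$ be a cube, $\delta>0$ and $\kappa\in\{1,2\}$. Suppose that for every regular cube $R\subset Q$ there is a function $g=g_R$, vanishing off $R$, with
\begin{equation}\label{test}
\int g\,d\mu=\mu(R),\qquad
\int|g|^q\,d\mu\le A\mu(R),\qquad
\int_{\kappa R}|T_\delta^*g|^{p'}\,d\mu\le A\mu(R).
\end{equation}
If $\kappa=1$, suppose also that $\gamma<1+\frac1n$. Then, for every $f\in L^p(\mu)$ vanishing off $Q$, all $\eps>\delta$, $0<\tau\le1$ and $x\in(1-\tau)Q$,
\begin{equation}\label{cotlar}
|T_\eps f(x)|\lesssim\tau^{-n}\M_pf(x)+\M_{q'}(1_QT_\delta f)(x).
\end{equation}
\end{theorem}

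Implied constants depend only on $d,n,p,q,\alpha,C_0,C_K$ and $A$. The case $\kappa=2$ is called \emph{buffered}.

\subsection*{Previous results}
Hofmann \cite[Section 3.3.1]{Ho} asked whether a singular integral $T$ must be bounded on $L^2$ if each cube $Q$ supports functions $b_Q^1,b_Q^2$ of mean $1$ with
\begin{equation}\label{hof}
\int_Q\big(|b^1_Q|^p+|b^2_Q|^q+|Tb^1_Q|^{q'}+|T^*b^2_Q|^{p'}\big)\,dx\le A|Q|.
\end{equation}
Auscher and Yang \cite{AY} proved this for $\gamma\le1$; see also Auscher and Routin \cite{AR}. Lacey and Martikainen \cite{LM} treated general measures when $p=q=2$. Hyt\"onen and Nazarov \cite{HN} obtained all exponents for Lebesgue measure, provided the integral is taken over $2Q$. They need this buffer for their version of Cotlar's inequality \cite[Lemma 3.2]{HN}.

The main theorem of Martikainen, Mourgoglou and Tolsa \cite[Theorem 3.1]{MMT} is a Cotlar inequality for general $\mu$ and $p,q\in(1,2]$ which requires no buffer when
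\[
\gamma<1+\frac1{np}.
\]
To my knowledge, this is the best range known and theirs is the only proof. In particular, the recent work of Merlo, Mourgoglou and Puliatti \cite{MMP} relies on the same argument and obtains the same range.

\subsection*{What is new}
Theorem \ref{main} contains \cite[Theorem 3.1]{MMT} in both its buffered and unbuffered cases. Indeed, take $f=b_Q$, note that $1+\frac1{np}<1+\frac1n$, and note that increasing $b$ and $t$ only strengthens the hypothesis. The additional term $M_\mu b_Q$ in their conclusion is not needed.

The main contribution is the proof. Most of the work in \cite{MMT} goes into estimating
\[
\int_{2R\setminus R}|T^*_\delta g|\,|f|\,d\mu .
\]
There $R$ is chosen to have small boundary also for $|f|^p\,d\mu$. The boundary layer is decomposed into dyadic cubes, the resulting sum is split using scale-dependent weights, and two multiscale sums are estimated and balanced.

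In our proof this integral never appears. We test against $\phi g$ instead of $g$, where $\phi$ is a Lipschitz cutoff supported in $R$, and use
\[
T^*_\delta(\phi g)=\phi\,T^*_\delta g+[T^*_\delta,\phi]g.
\]
The first term lives on $R$, where the hypothesis applies. The second has an integrable kernel. The cube $R$ does not depend on $f$.

Section \ref{sec:proof} gives the complete proof of Theorem \ref{main}. It uses only Fubini's theorem, H\"older's inequality, and the weak $(1,1)$ maximal inequality on the line. In Section \ref{sec:better}, a different choice of $\phi$ gives more.

\begin{theorem}\label{better}
In Theorem \ref{main}, the condition $\gamma<1+\frac1n$ can be relaxed to $(n-1)\gamma<n$. In particular, no buffer is needed when $n\le2$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\mu$ be Lebesgue measure and $n=d$. Assume, as in \cite{HN}, that $K$ is bounded, and let $Tf(x)=\int K(x,y)f(y)\,dy$. Let $p,q\in(1,\infty)$ satisfy $(d-1)(\frac1p+\frac1q)<d$, which is no restriction if $d\le2$. If every dyadic cube $Q$ supports functions $b^1_Q,b^2_Q$ of mean $1$ satisfying \eqref{hof}, then $\|T\|_{L^2\to L^2}\lesssim1$, independently of $\|K\|_\infty$.
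\end{corollary}

For $d\ge3$, the range $\gamma\ge d/(d-1)$ of Hofmann's problem is not settled here.

Several ingredients are borrowed. Averaging against a test function for $T^*$ is the idea of \cite[Lemma 3.2]{HN}. The reduction to a regular cube is standard \cite{NTV,To,MMT}, and we prove it in full. It is classical that a commutator with a Lipschitz function is dominated by a fractional integral; see for instance \cite{Ja}. Averaging over the position of a boundary, as in Section \ref{sec:better}, is familiar from \cite{NTV}.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The estimate on one cube}
Given a regular cube $R$, write
\[
\ell=\ell(R),\qquad [h]_p=\mu(R)^{-1/p}\|h\|_{L^p(\mu)} .
\]
We first recall Young's inequality, with its usual proof.

\begin{lemma}\label{young}
If $\beta>n(\gamma-1)$ and $F,G\ge0$ vanish off $2R$, then
\[
\iint\Big(\frac{|z-y|}{\ell}\Big)^{\beta}\,\frac{F(y)G(z)}{|z-y|^n}\,d\mu(y)\,d\mu(z)
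\lesssim_\beta\mu(R)\,[F]_p\,[G]_q .
\]
\end{lemma}

\begin{proof}
Let $L(z,y)=\ell^{-\beta}|z-y|^{\beta-n}$ and $\frac1u=\frac1{p'}+\frac1{q'}=2-\gamma$. The condition on $\beta$ says that $(n-\beta)u<n$. Summing over dyadic annuli and using the growth of $\mu$, we get
\[
S:=\sup_{z\in2R}\Big(\int_{2R}L(z,y)^u\,d\mu(y)\Big)^{1/u}
\lesssim_\beta\ell^{\,n(1-\gamma)}\lesssim\mu(R)^{1-\gamma}.
\]
Now $LFG=(F^pG^q)^{\gamma-1}(L^uF^p)^{1/q'}(L^uG^q)^{1/p'}$, and the three outer exponents are nonnegative with sum $1$. Since $L$ is symmetric, H\"older's inequality gives $\iint LFG\le S\|F\|_p\|G\|_q$.
\end{proof}

The next proposition is the heart of the proof. It says that $T_\delta h$ cannot be close to a large constant on $R$.

\begin{proposition}\label{key}
Let $R$ be regular, and let $g$ vanish off $R$ and satisfy \eqref{test}. If $\kappa=1$, assume $\gamma<1+\frac1n$. Then, for every $h\in L^p(\mu)$ vanishing off $2R$ and every $c\in\mathbb C$,
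\[
|c|\lesssim[h]_p+[1_R(T_\delta h-c)]_{q'} .
\]
\end{proposition}

\begin{proof}
By H\"older's inequality and regularity,
\[
\int_{R\setminus(1-\eta)R}|g|\,d\mu\le A^{1/q}(bt\eta)^{1/q'}\mu(R)\le\tfrac12\mu(R)
\]
for a fixed small $\eta=\eta(d,q,A)\in(0,1)$. Hence $|\int\phi g\,d\mu|\ge\frac12\mu(R)$ for every Borel function $\phi$ with
\begin{equation}\label{phi}
1_{(1-\eta)R}\le\phi\le1_{\kappa R}.
\end{equation}
The truncated kernel is bounded and $g,h\in L^1(\mu)$, so Fubini's theorem gives
\[
c\int\phi g\,d\mu=\int\phi g\,(c-T_\delta h)\,d\mu+\int\phi h\,T_\delta^*g\,d\mu+E,
\]
where
\[
E=\iint_{|z-y|>\delta}K(z,y)\big(\phi(z)-\phi(y)\big)h(y)g(z)\,d\mu(y)\,d\mu(z).
\]
By H\"older's inequality and \eqref{test}, the first two terms on the right are bounded by constant multiples of $\mu(R)[1_R(T_\delta h-c)]_{q'}$ and $\mu(R)[h]_p$ respectively. It remains to choose $\phi$ as in \eqref{phi} with
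\begin{equation}\label{E}
|E|\lesssim\mu(R)[h]_p .
\end{equation}

If $\kappa=2$, take $\phi=1_{2R}$. Then $E=0$.

If $\kappa=1$, take $\phi(y)=\min\{1,\,2\dist(y,R^c)/(\eta\ell)\}$. Then $|\phi(z)-\phi(y)|\lesssim|z-y|/\ell$. Since $1>n(\gamma-1)$, Lemma \ref{young} with $\beta=1$, $F=|h|$ and $G=|g|$ gives \eqref{E}.
\end{proof}

\subsection{The standard reduction to one cube}\label{sec:red}
Fix $f,\eps,\tau,x$ as in Theorem \ref{main}, and put $m=\M_pf(x)$. We may assume that $\mu\neq0$ and $m<\infty$. Let $Q_r=\{y:|y-x|_\infty\le r\}$ and $\theta(r)=r^{-n}\mu(Q_r)$. Then $\theta\lesssim1$, and
\begin{equation}\label{avg}
r^{-n}\int_{Q_r}|f|\,d\mu\le\theta(r)\,m\lesssim m\qquad(r>0).
\end{equation}

\emph{Step 1: a doubling scale.}
Let $r_j=10^j\eps$, and let $k$ be the least $j\ge0$ with $\mu(Q_{r_{j+1}})<b\mu(Q_{r_j})$. Whenever this inequality fails, $\theta(r_{j+1})\ge2\theta(r_j)$. Since $\theta$ is bounded and eventually positive, $k$ exists and $\sum_{j=0}^{k+1}\theta(r_j)\lesssim1$. Put $r=r_k$, and note that $\mu(Q_r)>0$. Splitting into the shells between the cubes $Q_{r_j}$ and using \eqref{avg}, we get
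\begin{equation}\label{near}
\int_{Q_{10r}\cap\{|y-x|>\eps\}}|K(x,y)f(y)|\,d\mu(y)
\lesssim m\sum_{j=0}^{k+1}\theta(r_j)\lesssim m.
\end{equation}
If $Q_{2r}\not\subset Q$, then $r\ge\tau\ell(Q)/4$. The rest of the integral defining $T_\eps f(x)$ is then $\lesssim r^{-n}\int_{Q_{\ell(Q)}}|f|\,d\mu\lesssim\tau^{-n}m$, and \eqref{cotlar} follows. So assume $Q_{2r}\subset Q$.

\smallskip
\emph{Step 2: a small boundary.}
Let $\nu$ be the image of $\mu|_{Q_{10r}}$ under $y\mapsto|y-x|_\infty$. By the weak $(1,1)$ inequality on $\R$, the centred maximal function of $\nu$ exceeds $4\|\nu\|/r$ on a set of length at most $3r/4$. So some $s\in[r,2r]$ satisfies
\[
\nu([s-\rho,s+\rho])\le8\rho\|\nu\|/r\qquad\text{for all }\rho>0.
\]
Let $R=Q_s\subset Q$. Then $5R\subset Q_{10r}$, so $\mu(5R)\le\|\nu\|\le b\mu(R)$. Taking $\rho=\lambda\ell(R)\le4\lambda r$ gives
\[
\mu\{y\in5R:\dist(y,\partial R)\le\lambda\ell(R)\}\le32\lambda\|\nu\|\le t\lambda\mu(R).
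\]
Thus $R$ is regular.

\smallskip
\emph{Step 3: conclusion.}
Let $h=f1_{2R}$, so that $[h]_p\le b^{1/p}m$. If $z\in R$ and $y\notin2R$, then $|z-y|>s\ge\eps>\delta$ and
\[
|K(z,y)-K(x,y)|\lesssim s^\alpha|x-y|^{-n-\alpha}.
\]
This follows from the smoothness of $K$ if $|x-y|\ge2|x-z|$, and from its size otherwise. Summing over dyadic shells with \eqref{avg}, and then using \eqref{near}, we find for all $z\in R$ that
\begin{equation}\label{tail}
T_\delta f(z)-T_\delta h(z)
=\int_{(2R)^c}K(x,y)f(y)\,d\mu(y)+O(m)
=T_\eps f(x)+O(m).
\end{equation}
With $c=-T_\eps f(x)$, this says that $T_\delta h-c=T_\delta f+O(m)$ on $R$. Proposition \ref{key} now gives
\[
|T_\eps f(x)|\lesssim m+[1_RT_\delta f]_{q'}\le\M_pf(x)+\M_{q'}(1_QT_\delta f)(x).
\]
This proves Theorem \ref{main}, and with it \cite[Theorem 3.1]{MMT}. \qed

\section{A better cutoff: proof of Theorem \ref{better}}\label{sec:better}

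The condition $\gamma<1+\frac1n$ was used only to obtain \eqref{E} when $\kappa=1$. Assume instead that $(n-1)\gamma<n$, that is, $n(\gamma-1)<\gamma$. Fix $a\in(0,1)$ with $a\gamma>n(\gamma-1)$. We now use the freedom to choose $\phi$ after both $h$ and $g$ are known.

Let $x_R$ be the centre of $R$ and $N(y)=2|y-x_R|_\infty/\ell$, so that $\rho R=\{N\le\rho\}$. Put $w_\rho(y)=|N(y)-\rho|^{-a}$. Since $a<1$, we have $\eta^{-1}\int_{1-\eta}^1w_\rho(y)\,d\rho\lesssim1$ uniformly in $y$. Also, $\mu\{N=\rho\}=0$ for all but countably many $\rho$. By Fubini's theorem and Chebyshev's inequality, there is $\rho\in[1-\eta,1]$ with $\mu\{N=\rho\}=0$ and
\[
\int|h|^pw_\rho\,d\mu\lesssim\int|h|^p\,d\mu,\qquad
\int|g|^qw_\rho\,d\mu\lesssim\int|g|^q\,d\mu .
\]
Take $\phi=1_{\rho R}$, which satisfies \eqref{phi}. If $\phi(y)\ne\phi(z)$, then $\rho$ lies between $N(y)$ and $N(z)$, so both $|N(y)-\rho|$ and $|N(z)-\rho|$ are at most $2|z-y|/\ell$. Therefore
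\[
|\phi(z)-\phi(y)|\le\Big(\frac{2|z-y|}{\ell}\Big)^{a\gamma}w_\rho(y)^{1/p}\,w_\rho(z)^{1/q}.
\]
Lemma \ref{young} with $\beta=a\gamma$, $F=|h|w_\rho^{1/p}$ and $G=|g|w_\rho^{1/q}$ gives \eqref{E}. So Proposition \ref{key}, and hence Theorem \ref{main}, holds whenever $(n-1)\gamma<n$. \qed

\section{Consequences for local $Tb$ theorems}

In this section we combine the inequality with existing $Tb$ theorems for maximal truncations. We quote those theorems and do not claim to simplify them.

\subsection*{Lebesgue measure}
Write $T_\#f=\sup_{\eps>0}|T_\eps f|$. We use the following case of the main theorem of Hyt\"onen and Nazarov \cite[Theorem 2.13]{HN}.

\begin{quote}
\emph{Let $K$ be a bounded $d$-dimensional Calder\'on--Zygmund kernel on $\R^d$, and let $1<v<\infty$. Suppose that each dyadic cube $Q$ supports functions $b_Q^1,b_Q^2$ of mean $1$ with
\[
\int_Q\big(|b_Q^1|^v+|b_Q^2|^v+T_\#b_Q^1+(T^*)_\#b_Q^2\big)\,dx\le B|Q|.
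\]
Then $\|T\|_{L^2\to L^2}\le C(d,v,B,\alpha,C_K)$.}
\end{quote}

\begin{proof}[Proof of Corollary \ref{cor}]
The case $\gamma<1$ is in \cite{AY,AR}, so let $\gamma\ge1$. Every cube is regular for Lebesgue measure. In Proposition \ref{key} the truncation served only to justify Fubini's theorem. Since $K$ is bounded, the proposition therefore holds with $T$ in place of $T_\delta$, in the range of Section \ref{sec:better}.

Fix a dyadic cube $Q$, a point $x\in Q$ and $\eps>0$. Put $f=b_Q^1$ and $m=\M_pf(x)$. If $2\eps>\ell(Q)$, then $|T_\eps f(x)|\lesssim m$ by \eqref{avg}.

Otherwise, choose a dyadic cube $R$ with $x\in R\subset Q$ and $2\eps\le\ell(R)<4\eps$, and put $h=f1_{2R}$. Points of $R$ are at distance greater than $\eps$ from points outside $2R$. In the notation of Section \ref{sec:red}, we have $2R\subset Q_{6\eps}$, and \eqref{near} holds with $r=\eps$. Hence \eqref{tail} follows as before:
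\[
Tf-Th=T_\eps f(x)+O(m)\quad\text{on }R.
\]
Apply Proposition \ref{key} with $g=b_R^2$ and $c=-T_\eps f(x)$, and use $|Q_{6\eps}|\le6^d|R|$. Taking the supremum over $\eps$, we obtain
\[
T_\#f(x)\lesssim\M_pf(x)+\M_{q'}(1_QTf)(x),\qquad x\in Q.
\]
The weak $(1,1)$ maximal inequality and \eqref{hof} now give
\[
|\{x\in Q:T_\#b_Q^1(x)>\lambda\}|\lesssim(\lambda^{-p}+\lambda^{-q'})|Q|.
\]
Since $p,q'>1$, it follows that $\int_QT_\#b_Q^1\,dx\lesssim|Q|$. The hypotheses are symmetric, so the same holds for $(T^*)_\#b_Q^2$. The quoted theorem applies with $v=\min(p,q)$.
\end{proof}

\subsection*{General measures}
In the setting of Theorem \ref{main} or \ref{better}, suppose that $b_Q$ vanishes off $Q$ and that $\int_Q(|b_Q|^p+|T_\delta b_Q|^{q'})\,d\mu\lesssim\mu(Q)$. The centred maximal operator is of weak type $(1,1)$ for every Radon measure, and $p\le q'$. Integrating the distribution function as above gives
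\[
\int_{(1-\tau)Q}\ \sup_{\eps>\delta}|T_\eps b_Q|^{v}\,d\mu\lesssim_{\tau,v}\mu(Q),\qquad0<v<p.
\]
This is \cite[Corollary 3.4]{MMT}, now without buffer whenever $(n-1)\gamma<n$. If the hypotheses are uniform in $\delta$, we may let $\delta\to0$ by monotone convergence.

The restriction on exponents enters the local $Tb$ theorem for antisymmetric kernels \cite[Theorem 4.6]{MMT} only through this estimate, with $p=q\in(1,2]$. That theorem therefore holds without buffer for $q>2-\frac2n$, in place of $q>2-\frac1n$.

\end{document}
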